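\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\kk{\Bbbk}
\def\fm{{\mathfrak m}}
\def\cO{{\mathcal O}}
\def\ba{{\mathbf a}}
\def\bb{{\mathbf b}}
\def\bc{{\mathbf c}}
\def\be{{\mathbf e}}
\def\bm{{\mathbf m}}
\def\bn{{\mathbf n}}
\def\bt{{\mathbf t}}
\def\bu{{\mathbf u}}
\def\bv{{\mathbf v}}
\def\bx{{\mathbf x}}
\def\bz{{\mathbf z}}
\def\bl{{\boldsymbol\ell}}
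\def\bmu{{\boldsymbol\mu}}

\begin{document}

\title[Asymptotic monotonicity of the Hilbert function]{Asymptotic monotonicity of the Hilbert function of numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hilbert function of a numerical semigroup is asymptotically non-decreasing, uniformly in the semigroup: $H(k+1)\geq(1-Ck^{-\theta})H(k)$, where $C$ and $\theta>0$ depend only on the embedding dimension $d$. No such estimate holds for reduced curves, even in embedding dimension four. We also prove that the supremum of the ratios $H(k)/H(l)$ with $k<l$ is $d^{(1+o(1))d}$, and that for each $d\geq 6$ a positive proportion of the numerical semigroups with $d$ generators have a decreasing Hilbert function.
\end{abstract}

\maketitle

\section{introduction}

Let $S=\langle n_1,\dots,n_d\rangle$ be a numerical semigroup of embedding dimension $d$, and let $\fm$ be the maximal ideal of the local ring $\kk[\![t^{n_1},\dots,t^{n_d}]\!]$ of the corresponding monomial curve. The Hilbert function $H_S(k)=\dim_\kk\fm^k/\fm^{k+1}$ is that of the tangent cone $G(S)$, so it is non-decreasing whenever $G(S)$ is Cohen-Macaulay. This covers the semigroups of homogeneous type and hence, by the work of T.~Vu \cite{V}, J.~Herzog and D.~I.~Stamate \cite{HS}, and R.~Jafari and S.~Zarzuela \cite{JZ}, all sufficiently large shiftings of any given semigroup. In general, however, $H_S$ may decrease. The first example, with $d=10$, was found in 1975 by J.~Herzog and R.~Waldi \cite{HW}. J.~Sally \cite{Sa} conjectured that a one-dimensional Cohen-Macaulay local ring of small embedding dimension has a non-decreasing Hilbert function. J.~Elias \cite{E} proved this in embedding dimension three, while F.~Orecchia \cite{O} and S.~K.~Gupta and L.~G.~Roberts \cite{GR} gave reduced counterexamples in all larger embedding dimensions. For numerical semigroups, monotonicity has been established in many particular classes, see for instance \cite{AM,CJZ,DDM,OT}. On the other hand, A.~Oneto, F.~Strazzanti and G.~Tamone \cite{OST} showed that $H_S(k)-H_S(k+1)$ is unbounded even among symmetric semigroups, by means of examples of growing embedding dimension. These results do not tell how far $H_S$ can be from a non-decreasing function when $d$ is fixed, nor how often it decreases.

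\medskip

In this paper we prove that Sally's conjecture holds asymptotically for monomial curves of any embedding dimension. Namely, there is a constant $C$, depending only on $d$, such that
\[
H_S(k+1)\ \geq\ \big(1-Ck^{-1/d^d}\big)\,H_S(k)\qquad\text{for all }k\geq1
\]
(cf.\ Theorem~\ref{local}). As a consequence, $H_S(k+1)/H_S(k)$ tends to $1$ uniformly over all the semigroups with $d$ generators, whatever their multiplicity and reduction number (cf.\ Corollary~\ref{ratio}). This is a special feature of monomial curves: there are reduced curves of embedding dimension four whose Hilbert function loses almost half of its value in a single step, at an arbitrarily high level (cf.\ Example~\ref{nonmonomial}). The error term cannot be removed, and it cannot decay faster than a fractional power of $k$. Indeed, for $d\geq6$ and every large $k$ we construct a semigroup with a relative loss of order $k^{-1/(d-4)}$ at level $k$ (cf.\ Theorem~\ref{locallower}).

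\medskip

Small losses may add up over many levels, and we determine asymptotically how large their total can be. We show that
\[
H_S(k)\ \leq\ d^2(4d)^{d-1}\,H_S(l)\qquad\text{for all }k\leq l
\]
(cf.\ Theorem~\ref{global}), and that the best constant in this inequality is $d^{(1+o(1))d}$ (cf.\ Corollary~\ref{sharp}). Moreover, such losses are not exceptional. When semigroups are counted by the size of their largest generator, for each $d\geq 6$ a positive proportion of them have a decreasing Hilbert function, and a positive proportion come close to the extremal factor, in the same asymptotic sense (cf.\ Theorem~\ref{density}). The published examples of decreasing $H_S$ that we know have at least ten generators. In the opposite direction, a positive proportion of the semigroups are homogeneous and of homogeneous type (cf.\ Proposition~\ref{homog}). We do not decide whether $H_S$ is always non-decreasing for $d=4$ and $d=5$, and we do not determine the best exponent in the first inequality.

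\medskip

The paper is organized as follows. Section 2 fixes the notation, in a generality that includes all positive affine semigroups; both inequalities above are valid for them too. In Section 3 we compare two arbitrary values of the Hilbert function, and in Section 4 we use this comparison to treat consecutive values. Section 5 contains a construction, modeled on the example of Herzog and Waldi, from which all our lower bounds are derived. In Section 6 we spread its members into families of positive density.

\section{preliminaries}

For $\ba\in\RR^d$ we write $|\ba|=a_1+\dots+a_d$, which may be negative. Inequalities between vectors and integer parts of vectors are understood coordinatewise, and $\be_1,\dots,\be_d$ is the canonical basis. The cardinality of a set $A$ is $\#A$.

A subgroup $L\subset\ZZ^d$ will be called a \emph{graded lattice} if it is orthogonal to some vector of positive integers. For $\ba\in\ZZ^d$ let $s(\ba)$ be its class in $\ZZ^d/L$, and set $n_i=s(\be_i)$. The \emph{semigroup of $L$} is $S=s(\NN^d)$. A numerical semigroup $\langle n_1,\dots,n_d\rangle$ is the semigroup of its \emph{relation lattice} $\{\bl\in\ZZ^d\mid\sum\ell_in_i=0\}$, and the same holds for any positive affine semigroup. In Sections 2, 3 and 4, $S$ is the semigroup of an arbitrary graded lattice $L\subset\ZZ^d$, with $d\geq2$.

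A \emph{factorization} of $s\in S$ is a vector $\ba\in\NN^d$ with $s(\ba)=s$, and $|\ba|$ is its \emph{length}. Since $L$ is graded, $s$ has finitely many factorizations. Their greatest length is the \emph{order} $\ord(s)$, and
\[
H(k)=H_S(k)=\#\{s\in S\mid\ord(s)=k\}
\]
is the Hilbert function of $\kk[S]$ at the ideal generated by the non-constant monomials. We write $s\preceq s'$ if $s'-s\in S$. In this case $\ord(s)<\ord(s')$, unless $s=s'$. Thus any set of elements of the same order is an antichain for $\preceq$, and so is any translate of such a set.

\begin{dfn}
A non-zero vector $\bl\in\ZZ^d$ is \emph{increasing} if $|\bl|>0$, or if $|\bl|=0$ and its first non-zero coordinate is positive. A vector $\ba\in\NN^d$ is \emph{standard} if there is no increasing $\bl\in L$ with $\ba+\bl\geq0$. The set of standard vectors is denoted by $\cO$, and the set of those of length $k$ by $\cO_k$.
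\end{dfn}

A sum of increasing vectors is increasing, and for $\bl\neq0$ exactly one of $\pm\bl$ is increasing. The following facts are then immediate, and will be used without further mention.

\begin{lem}
\begin{enumerate}
\item Each $s\in S$ has exactly one standard factorization, whose length is $\ord(s)$. In particular $H(k)=\#\cO_k$.
\item If $\ba\in\cO$ and $0\leq\bb\leq\ba$, then $\bb\in\cO$.
\end{enumerate}
\end{lem}

As $S$ is infinite, it follows that $H(k)>0$ for all $k\geq0$.

\section{Comparing two values of the Hilbert function}

We start with a version of the classical LYM inequality, proved by Lubell's method of counting chains \cite{Lu}.

\begin{lem}\label{lym}
Let $l\geq1$ be an integer and let $c\geq1$. If $A\subset S$ is an antichain and $l\leq\ord(s)\leq cl$ for all $s\in A$, then $\#A\leq c^{d-1}H(l)$.
\end{lem}
\begin{proof}
Consider the random walk in $\NN^d$ that starts at $0$ and moves from $\ba$ to $\ba+\be_i$ with probability $(a_i+1)/(|\ba|+d)$. By induction on $j$, it visits each vector of length $j$ with probability $\binom{j+d-1}{d-1}^{-1}$. The standard factorizations of the elements of $A$ are pairwise incomparable, so the walk visits at most one of them. If it does, then it also visits $\cO_l$. Hence
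\[
\sum_{s\in A}\binom{\ord(s)+d-1}{d-1}^{-1}\leq H(l)\binom{l+d-1}{d-1}^{-1}.
\]
It remains to observe that $\prod_{i=1}^{d-1}(j+i)/(l+i)\leq c^{d-1}$ for $j\leq cl$.
\end{proof}

\begin{lem}\label{brouwer}
Let $B$ be a $d\times d$ matrix with non-negative real entries, all of whose row sums are at least $2$. Then there is a non-zero row vector $\bm\in\NN^d$ such that $|\bm|\leq2d$ and $\bm B\geq\bm$.
\end{lem}
\begin{proof}
On the simplex $\{\bx\geq0,\ |\bx|=d\}$ define $F(\bx)_j=\max\{(\bx B)_j-1,0\}$. Then $|F(\bx)|\geq 2d-d=d$. Brouwer's fixed point theorem, applied to $dF/|F|$, provides a point $\bx$ of the simplex and $\lambda\geq1$ with $F(\bx)=\lambda\bx$. Set $m_j=\lceil x_j\rceil$, so that $0<|\bm|\leq2d$. If $m_j>0$, then $(\bm B)_j\geq(\bx B)_j=1+\lambda x_j\geq m_j$.
\end{proof}

Adding a multiple of a generator may raise the order of an element enormously. The next result says that this cannot happen for all the generators at once, provided that a fixed multiple of the element has the expected order.

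\begin{prop}\label{direction}
Let $l\geq1$ and let $\bb\in\NN^d$ be such that $|\bb|\leq l$ and $2d\,\bb$ is standard. Then $\ord(s(\bb)+ln_i)\leq2l$ for some $i$.
\end{prop}
\begin{proof}
Otherwise, for each $i$ the element $s(\bb)+ln_i$ has a factorization $\bc_i$ with $|\bc_i|>2l$. By Lemma~\ref{brouwer} for the matrix with rows $\bc_i/l$, there is $\bm\in\NN^d$ with $0<|\bm|\leq2d$ and
\[
\bc:=\sum_{i=1}^d m_i\bc_i-l\bm\geq0.
\]
Now $\bc$ is a factorization of $|\bm|s(\bb)$ and $|\bc|>l|\bm|\geq|\bm||\bb|$. This is impossible, because $|\bm|\bb$ is standard.
\end{proof}

\begin{thm}\label{global}
For all $k\leq l$ we have $H(k)\leq d^2(4d)^{d-1}H(l)$.
\end{thm}
\begin{proof}
We may assume $l\geq1$. For $\ba\in\cO_k$ set $\bb=\lfloor\ba/2d\rfloor$. Then $\bb$ and $2d\,\bb$ are standard. Since $|\ba|=k$, at most $(2d)^{d-1}$ vectors $\ba$ give the same $\bb$. Moreover $k/2d-d<|\bb|\leq k/2d$, so $|\bb|$ takes at most $d$ values. Choose for each $\bb$ an index $i$ as in Proposition~\ref{direction}. Then at least $H(k)/(d^2(2d)^{d-1})$ of the vectors $\bb$ share the same length and the same index $i$. The corresponding elements $s(\bb)+ln_i$ are distinct, they form an antichain, and their orders lie between $l$ and $2l$. By Lemma~\ref{lym}, there are at most $2^{d-1}H(l)$ of them.
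\end{proof}

\begin{cor}\label{volume}
For $k\geq1$, the number of elements of $S$ of order at most $3k$ does not exceed $d^2(4d)^{d-1}(3k+1)H(k)$.
\end{cor}
\begin{proof}
Use Theorem~\ref{global} for the orders up to $k$, and Lemma~\ref{lym} for the remaining ones.
\end{proof}

\section{Consecutive values}

Throughout this section, until Theorem~\ref{local}, we fix an integer $k\geq2d^{d^d}$. We set $N=\lfloor k/d\rfloor$ and denote by $V$ the number of elements of order at most $3k$. The loss from $H(k)$ to $H(k+1)$ is accounted for by the following sets.

\begin{dfn}
Let $1\leq i,j\leq d$ and $\bv\in\NN^d$. The \emph{block} $D(i,j,\bv)$ consists of the vectors $\ba\in\cO_k$ such that
\begin{enumerate}
\item $\bv\leq\ba\leq2\bv$ and $a_i\geq k/d$;
\item $\ba+\be_i$ is not standard;
\item the standard factorization $\bu$ of $s(\ba)+n_i$ satisfies $u_j\geq k/d$.
\end{enumerate}
\end{dfn}

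Note that in this situation $\bu-\ba-\be_i$ is an increasing vector of $L$, and $|\bu|>k$.

\begin{lem}\label{blocks}
The difference $H(k)-H(k+1)$ is at most $d^2(\log_2k+2)^d$ times the cardinality of the largest block.
\end{lem}
\begin{proof}
For each $\ba\in\cO_k$ choose $i=i(\ba)$ with $a_i$ maximal, so $a_i\geq k/d$. The map $\ba\mapsto\ba+\be_{i}$ is injective, since $i$ is the position of the unique largest coordinate of the image. Hence $H(k)-H(k+1)$ is at most the number of $\ba$ whose image is not standard. For such an $\ba$, the vector $\bu$ has some coordinate $u_j\geq k/d$. Let $v_h$ be the largest power of $2$ not exceeding $a_h$, with $v_h=0$ if $a_h=0$. Then $\ba\in D(i,j,\bv)$, and there are at most $d^2(\log_2k+2)^d$ possible triples $(i,j,\bv)$.
\end{proof}

We now fix a non-empty block $D=D(i,j,\bv)$. Then $\bv$ is standard, $|\bv|\leq k$ and $v_i\geq k/2d$. We will look at $\bv$ at several scales. Set
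\[
E=1+d+\dots+d^{d-1},\qquad M=\Big\lfloor\big(k/2d^{d^d}\big)^{1/E}\Big\rfloor\geq1,
\]
and define
\[
M_{d-1}=d,\qquad M_{t-1}=M\,M_t^{\,d}\quad(t=d-1,\dots,0).
\]
Then $M_{-1}=d^{d^d}M^E$, so that $k/2\geq M_{-1}\geq M_0\geq\dots\geq M_{d-1}=d$. Finally, let $\bv_t=\lfloor\bv/M_t\rfloor$.

\begin{lem}\label{chain}
There are an integer $0\leq r<d$ and an index $w$ with the following properties.
\begin{enumerate}
\item $\ord(s(\bv_r)+Nn_w)\leq3k$.
\item If $r=0$, then $w=j$.
\item If $r>0$, there is $\bmu\in L$ with $|\bmu|>k$ and $\bmu\geq N\be_w-N\be_j-d\,\bv_{r-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Start with $w_0=j$. Suppose that $w_t$ has been defined, with $t<d$, and that $s(\bv_t)+Nn_{w_t}$ has a factorization $\bc_t$ with $|\bc_t|>3k$. Choose $w_{t+1}$ such that $\bc_t\geq N\be_{w_{t+1}}$. The vector $\bmu_t=\bc_t-\bv_t-N\be_{w_t}$ belongs to $L$ and satisfies
\[
|\bmu_t|>k,\qquad \bmu_t\geq N\be_{w_{t+1}}-N\be_{w_t}-\bv_t.
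\]
Assume that the process reaches $w_d$. Then $w_h=w_{h'}$ for some $0\leq h<h'\leq d$. Since $\bv_t\leq\bv/d$ for all $t$, the increasing vector $\bmu_h+\dots+\bmu_{h'-1}$ is $\geq-\bv$, which contradicts the fact that $\bv$ is standard.

So the process stops at some $r<d$, and (1) and (2) hold with $w=w_r$. For (3), take $\bmu=\bmu_0+\dots+\bmu_{r-1}$ and note that $\bv_t\leq\bv_{r-1}$ for $t<r$.
\end{proof}

The following estimate is the key step. Its proof produces from $D$ many distinct elements of $S$ inside a box that is known to contain few of them.

\begin{prop}\label{blockbound}
$\#D\leq 2^{d+1}d^2\,V/(kM)$.
\end{prop}
\begin{proof}
Let $r$ and $w$ be as in Lemma~\ref{chain}, and consider
\[
B=\{s(\bx)\mid \bx\in\NN^d,\ \bx\leq2\bv+N\be_w\}.
\]
The integer points of the box $0\leq\bx\leq2\bv+N\be_w$ are covered by $(2M_r)^d$ integer translates of the box $0\leq\bx\leq\bv_r+N\be_w$. All the elements represented in the smaller box have order at most $3k$. Therefore $\#B\leq(2M_r)^dV$. As $M_{r-1}=MM_r^d$, it is enough to prove that
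\begin{equation}\label{goal}
\#B\ \geq\ \#D\cdot\frac{M_{r-1}}{2d}\cdot\frac kd.
\end{equation}

\vspace{2mm}
\emph{Case $r=0$.} Here $w=j$. We claim that the elements
\[
s(\ba)-xn_i+yn_j\in B\qquad(\ba\in D,\ 0\leq x\leq N,\ 0\leq y\leq N)
\]
are distinct. This gives \eqref{goal}, because $N+1\geq k/d\geq M_{-1}/2d$. A coincidence between two of them can be written as
\[
s(\ba)+\delta n_i=s(\ba')+\delta'n_j,\qquad \ba,\ba'\in D,\quad 0\leq\delta\leq N,\quad -N\leq\delta'\leq N.
\]
If $\delta=0$, then $s(\ba)$ and $s(\ba')$ are comparable and have the same order, so $\ba=\ba'$ and $\delta'=0$. Assume $\delta\geq1$ and let $\bl=\ba'+\delta'\be_j-\ba-\delta\be_i\in L$.

If $\bl$ is increasing, then $\delta'-\delta=|\bl|\geq0$. Since $a'_i\geq N$, we get
\[
\ba+\bl=\ba'-\delta\be_i+\delta'\be_j\geq0,
\]
and $\ba$ is not standard. If $\bl$ is not increasing, let $\bu$ be the standard factorization of $s(\ba)+n_i$. Then $\bl'=(\bu-\ba-\be_i)-\bl$ is an increasing vector of $L$. Since $u_j\geq N$, we get
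\[
\ba'+\bl'=\bu+(\delta-1)\be_i-\delta'\be_j\geq0,
\]
and $\ba'$ is not standard. Both conclusions are absurd, and the claim follows.

\vspace{2mm}
\emph{Case $r>0$.} Set $\bb=\be_i+d\,\bv_{r-1}$. If $0\leq x\leq M_{r-1}/2d$, then $xd\,\bv_{r-1}\leq\bv/2$ and $x\leq k/4d\leq v_i/2$. Hence $x\bb\leq\bv\leq\ba$ for all $\ba\in D$. Now \eqref{goal} follows if we show that the elements
\[
s(\ba-x\bb)+yn_w\in B\qquad(\ba\in D,\ 0\leq x\leq M_{r-1}/2d,\ 0\leq y\leq N)
\]
are distinct. A coincidence can be written as
\[
s(\ba)+\delta s(\bb)=s(\ba')+\delta'n_w,\qquad \ba,\ba'\in D,\quad\delta\geq0,\quad-N\leq\delta'\leq N.
\]
As before, $\delta=0$ forces $\ba=\ba'$ and $\delta'=0$. Assume $\delta\geq1$. With $\bu$ as above and $\bmu$ as in Lemma~\ref{chain}(3), the vector
\[
\bc=\bu+(\delta\bb-\be_i)-\delta'\be_w+\bmu
\]
satisfies $s(\bc)=s(\ba')$. Since $\delta\bb-\be_i\geq d\,\bv_{r-1}$, we have
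\[
\bc\geq(\bu-N\be_j)+(N-\delta')\be_w\geq0.
\]
So $\bc$ is a factorization of $s(\ba')$. But $|\bc|\geq|\bu|-N+|\bmu|>k=\ord(s(\ba'))$, a contradiction.
\end{proof}

We are ready for the main result of the paper.

\begin{thm}\label{local}
For each $d\geq2$ there is a constant $C$ with the following property. If $S$ is a numerical semigroup of embedding dimension $d$, or more generally the semigroup of a graded lattice in $\ZZ^d$, then
\[
H_S(k+1)\geq\big(1-Ck^{-1/d^d}\big)H_S(k)\qquad\text{for all }k\geq1.
\]
\end{thm}
\begin{proof}
Let $k\geq2d^{d^d}$. By Lemma~\ref{blocks}, Proposition~\ref{blockbound} and Corollary~\ref{volume},
\[
H(k)-H(k+1)\leq C'(\log k)^d\,k^{-1/E}\,H(k),
\]
where $C'$ depends only on $d$. Since $E<d^d$, the logarithmic factor can be absorbed. The smaller values of $k$ are covered by enlarging $C$.
\end{proof}

\begin{cor}\label{ratio}
As $k\to\infty$, the ratio $H_S(k+1)/H_S(k)$ tends to $1$, uniformly over all the numerical semigroups $S$ of embedding dimension $d$.
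\end{cor}
\begin{proof}
Lemma~\ref{lym} gives $H_S(k+1)\leq(1+1/k)^{d-1}H_S(k)$, and Theorem~\ref{local} gives the lower bound.
\end{proof}

The next example shows that there is no analogue of Theorem~\ref{local} for one-dimensional Cohen-Macaulay local rings.

\begin{ex}\label{nonmonomial}
Let $\kk$ have characteristic zero, let $K\geq2$ and $\sigma=K^3$, and set $Z=\{(a,b)\in\NN^2\mid a+b\leq\sigma\}$. Every function $Z\to\kk$ is given by a unique polynomial in $a,b$ of degree at most $\sigma$. Let $Y\subset Z$ consist of the points $(mK,\sigma-mK-\bar m)$, where $0\leq m<K^2$ and $\bar m$ is the remainder of $m$ modulo $K$. It has two properties.
\begin{enumerate}
\item No non-zero polynomial of degree less than $K$ vanishes on $Y$. Indeed, $Y$ has $K$ points on each of $K$ parallel lines.
\item A non-zero function supported on $Y$ has degree exactly $\sigma$. Indeed, if it is non-zero at $(a,b)$, then its finite difference of order $(a,\sigma-a)$ at the origin is non-zero, because $(a,b)$ is the only point of $Y$ in $[0,a]\times[0,\sigma-a]$.
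\end{enumerate}
Inside the graded ring $\kk^Z[t]$ consider $A=\kk[t,at,bt]$. We have $\dim A_j=\binom{j+2}{2}$ for $j\leq\sigma$, and $A_j=\kk^Zt^j$ for $j\geq\sigma$. Let $\gamma=\chi_Yt^{\sigma-K}$, where $\chi_Y$ is the characteristic function of $Y$. The ring $R=A[\gamma]$ is reduced of dimension one, hence Cohen-Macaulay. Both $\gamma^2$ and $\gamma A_K$ lie in $\bigoplus_{j\geq\sigma}A_j$. By (1) and (2), multiplication by $\gamma$ maps $A_j$ injectively into $R/A$ for $j<K$. So the powers of the homogeneous maximal ideal of $R$ are
\[
\fm^k=\bigoplus_{j\geq k}A_j\ \oplus\bigoplus_{k-1\leq j<K}\gamma A_j\qquad(1\leq k\leq K+2).
\]
Thus $R_\fm$ has embedding dimension four, and its Hilbert function drops from $(K+1)^2$ at $k=K$ to $\binom{K+3}{2}$ at $k=K+1$. The quotient of these values tends to $1/2$.
\end{ex}

\section{Semigroups with decreasing Hilbert function}

In the example of \cite{HW}, six large generators are added to four small ones that satisfy a quadratic relation, in such a way that the sum of a large generator and any other generator has unexpectedly high order. We generalize this idea by postponing the jump of the order and by arranging the small generators in a cycle.

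Fix integers $p\geq2$, $q\geq1$ and $T\geq1$, and set $d=2p+q$. Fix also positive integers $r_i$ and $K_i$, indexed by $i\in\ZZ/p\ZZ$, and an integer
\begin{equation}\label{Pbig}
P\geq(T+1)^{q+1}+\max_i\,(K_i+r_i).
\end{equation}
Let $\bt=(t_1,\dots,t_q)$, where $t_a=(T+1)^a$. Let $\Gamma$ be the abelian group with generators $f_1,\dots,f_p,g$ and relations
\begin{equation}\label{relations}
r_i\,g+K_if_i=Pf_{i+1}\qquad(i\in\ZZ/p\ZZ).
\end{equation}
We consider the subsemigroup $S$ of $\Gamma\oplus\ZZ$ generated by the $d$ elements
\[
(f_i,0),\ (f_i,1)\quad(1\leq i\leq p),\qquad(g,t_a)\quad(1\leq a\leq q).
\]
The composition of the maps $x\mapsto(K_ix+r_i)/P$ has a positive fixed point. So there is a homomorphism $\Gamma\to\QQ$ which sends $g$ to $1$ and every $f_i$ to a positive number, and $S$ is the semigroup of a graded lattice in $\ZZ^d$.

\begin{prop}\label{formula}
For $k\leq T$, the value $H_S(k)$ is the number of triples $(\xi,\tau,\bc)\in\NN^p\times\NN\times\NN^q$ with $|\xi|+|\bc|=k$ and $\tau\leq|\xi|$ such that
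\begin{enumerate}
\item $|\bc|<r_1+\dots+r_p$;
\item for every $i$, either $\xi_i<K_i$ or $|\bc|<r_i$.
\end{enumerate}
\end{prop}
\begin{proof}
We say that a factorization has type $(\xi,\tau,\bc)$ if it uses the two generators $(f_i,0)$, $(f_i,1)$ a total of $\xi_i$ times, the generators $(f_1,1),\dots,(f_p,1)$ a total of $\tau$ times, and the generator $(g,t_a)$ exactly $c_a$ times. Its length is $|\xi|+|\bc|$, and every triple with $0\leq\tau\leq|\xi|$ occurs as a type. Two types $(\xi,\tau,\bc)$ and $(\xi',\tau',\bc')$ represent the same element if and only if there is $\bm\in\ZZ^p$ with
\[
\xi'_i=\xi_i+Pm_{i-1}-K_im_i,\qquad|\bc'|=|\bc|-\sum_ir_im_i,\qquad\tau'+\bt\cdot\bc'=\tau+\bt\cdot\bc.
\]
Assume that this holds and that $|\xi|+|\bc|=k\leq T$. If the least coordinate $m_{i-1}$ of $\bm$ were negative, we would have $\xi_i'\leq T+(P-K_i)m_{i-1}<0$. Hence $\bm\geq0$.

If $\bm=0$, then $\xi'=\xi$ and $|\bc'|=|\bc|$. The last equation, read in base $T+1$, shows that the two types are equal.

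If $\bm\neq0$, the second type is longer than the first by $\sum m_i(P-K_i-r_i)>0$. Moreover, either all the $m_i$ are positive and (1) fails, or $m_{i-1}=0<m_i$ for some $i$ and (2) fails.

Conversely, if (1) fails take $\bm=(1,\dots,1)$, and if (2) fails for the index $i$ take $\bm=\be_i$. Define $\xi'$ by the first equation, choose $0\leq\bc'\leq\bc$ satisfying the second, and set $\tau'=\tau+\bt\cdot(\bc-\bc')$. Then $\xi'\geq0$, and $0\leq\tau'\leq T(T+1)^q\leq|\xi'|$ by \eqref{Pbig}. So $(\xi',\tau',\bc')$ is the type of a longer factorization.

We have shown that a type of length $k$ represents an element of order $k$ exactly when (1) and (2) hold, and that it is then the only type representing this element.
\end{proof}

Our first application concerns the error term in Theorem~\ref{local}.

\begin{thm}\label{locallower}
Let $d\geq6$. There is $c>0$ such that, for every sufficiently large $k$, some numerical semigroup $S'$ of embedding dimension $d$ satisfies
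\[
H_{S'}(k+1)\leq\big(1-ck^{-1/(d-4)}\big)H_{S'}(k).
\]
\end{thm}
\begin{proof}
Take $p=2$, $q=d-4\geq2$ and $T=k+1$. Let $r=\lfloor k^{1/q}/2\rfloor$ and $K=k-r+1$, and set $(r_1,K_1)=(r,K)$ and $(r_2,K_2)=(1,1)$. In Proposition~\ref{formula}, the triples with $\bc\neq0$ are those with $|\bc|\leq r$ and $\xi_2=0$, subject to $\xi_1<K$ when $|\bc|=r$. Therefore
\begin{align*}
H_S(k)&=(k+1)^2+\sum_{j=1}^{r}\binom{j+q-1}{q-1}(k-j+1),\\
H_S(k+1)&=(k+2)^2+\sum_{j=1}^{r-1}\binom{j+q-1}{q-1}(k-j+2).
\end{align*}
Since $r^q\leq k$, we get $H_S(k)=O(k^2)$ and
\[
H_S(k)-H_S(k+1)=K\binom{r+q-1}{q-1}-O(k).
\]
The last expression has order of magnitude $k^{2-1/q}$, so $S$ satisfies the required inequality.

It remains to replace $S$ by a numerical semigroup. For large $k$ we have $0<K-r^2<K$. Choose $P$ as in \eqref{Pbig} such that $P+r$ is prime, and set
\[
\alpha=P+r,\qquad\beta=rP+K,\qquad\gamma=P^2-K.
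\]
Then $\gcd(\alpha,\beta)=\gcd(P+r,K-r^2)=1$. Up to sign, $\alpha,\beta,\gamma$ are the maximal minors of the matrix of the relations \eqref{relations}. Hence $\Gamma\cong\ZZ$, with $f_1,f_2,g$ corresponding to $\alpha,\beta,\gamma$, and $S\subset\NN^2$. Let $S'$ be the image of $S$ under $(x,y)\mapsto Wx+y$, that is,
\[
S'=\langle W\alpha,\ W\alpha+1,\ W\beta,\ W\beta+1,\ W\gamma+t_1,\dots,W\gamma+t_q\rangle,
\]
where $W>t_qX$ and $X=T\max\{\alpha,\beta,\gamma\}$. This is a numerical semigroup. Every $(x,y)\in S$ has $y\leq t_qx$, so $y<W$ whenever $x\leq X$. It follows that an element of $S$ with $x\leq X$ is the only preimage in $S$ of its image. This applies to all the elements having a factorization of length at most $T$. Therefore $H_{S'}$ and $H_S$ agree up to $T$, and in particular $S'$ has embedding dimension $H_S(1)=d$.
\end{proof}

\begin{ex}
The same computation with $q=r=2$, $K=8$ and $k=9$ gives numerical semigroups with six generators, $H(9)=142$ and $H(10)=141$. With $q=6$ and $r=K=1$, Proposition~\ref{formula} gives $H(1)=10$ and $H(2)=9$, as in \cite{HW}.
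\end{ex}

The second application produces large and long-lasting losses. For $d\geq6$ we set
\[
\rho_d=\max\big(\{9/8\}\cup\{p^{\,d-3p}\mid p\in\NN,\ 2\leq p<d/2\}\big).
\]

\begin{prop}\label{windows}
Let $d\geq6$ and $1\leq\rho<\rho_d$. There are a graded lattice in $\ZZ^d$, with semigroup $S$, and integers $k\geq d$ and $l\geq k+2$ such that
\begin{equation}\label{window}
\min_{k-d<j\leq k}H_S(j)\ >\ \rho\max_{l-d<j\leq l}H_S(j).
\end{equation}
\end{prop}
\begin{proof}
Let $2\leq p<d/2$ and $q=d-2p$. Take all the $r_i$ equal to $r$, all the $K_i$ equal to $K$, and $l=T=p(K+r)+d$. The numbers of vectors $\bc\in\NN^q$ with $|\bc|<r$ and with $|\bc|<pr$ are
\[
u=\binom{r+q-1}{q}\qquad\text{and}\qquad u'=\binom{pr+q-1}{q},
\]
and $u'/u\to p^q$ as $r\to\infty$. We fix $r$, let $K\to\infty$, and apply Proposition~\ref{formula}. The number of pairs $(\xi,\tau)$ with $\tau\leq|\xi|=n$ is asymptotic to $n^p/(p-1)!$.

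For $l-d<j\leq l$, condition (2) excludes all the triples with $|\bc|\geq r$. So $H_S(j)\sim u(pK)^p/(p-1)!$.

For $k=K-1$ and $k-d<j\leq k$, condition (2) always holds. So $H_S(j)\sim u'K^p/(p-1)!$. The quotient of the two estimates is $p^{-p}u'/u$, which tends to $p^{q-p}=p^{d-3p}$ as $r\to\infty$.

Finally, let $p=2$ and $k=\lfloor3K/2\rfloor$. For $n\sim3K/2$, the number of $\xi\in\NN^2$ with $|\xi|=n$ and $\xi_1,\xi_2<K$ is asymptotic to $K/2$. So for $k-d<j\leq k$ we have $H_S(j)\sim\frac94uK^2+\frac34(u'-u)K^2$. The quotient by $4uK^2$ tends to $(6+3\cdot2^q)/16$ as $r\to\infty$, and this is at least $9/8$ because $q\geq2$.

In one of these cases \eqref{window} holds, once $r$ and then $K$ are large enough.
\end{proof}

\section{Families of positive density}

We say that a property holds for a \emph{positive proportion} of the numerical semigroups of embedding dimension $d$ if there is $c>0$ such that, for all large $X$, it holds for at least $cX^d$ numerical semigroups minimally generated by $d$ integers not exceeding $X$.

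Studying a typical semigroup through its rescaled relation lattice is a well-known method in the theory of Frobenius numbers, see \cite{Ma}. We only need a simple counting statement. It relies on the following form of Ekedahl's sieve \cite[Lemma 21]{PS}: if $f,g\in\ZZ[x_1,\dots,x_n]$ are relatively prime, then the upper density of the points of $\ZZ^n$ at which $f$ and $g$ are both divisible by some prime greater than $y$ tends to $0$ as $y\to\infty$.

\begin{lem}\label{counting}
Let $d\geq3$, and let $Q$ be a real $(d-1)\times d$ matrix of rank $d-1$ whose rows are orthogonal to a vector with positive entries. Let $\Omega$ be a neighborhood of $Q$ and let $\lambda_0>0$. For a positive proportion of the numerical semigroups of embedding dimension $d$, and a suitable ordering of their generators, the relation lattice is spanned by the rows of a matrix in $\lambda\Omega$, for some integer $\lambda\geq\lambda_0$.
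\end{lem}
\begin{proof}
For a matrix $Q'$ near $Q$, let $\bn(Q')$ be the vector of its signed maximal minors, with the global sign chosen so that $\bn(Q)$ is positive. We may assume that $\Omega$ is an open box on whose closure $\bn$ is positive. We may also assume that $\Omega$ is so small that no two distinct matrices in it differ by left multiplication by an element of $GL_{d-1}(\ZZ)$.

The proportion of $(d-1)\times d$ matrices of rank $d-1$ over the field with $\pi$ elements is $\prod_{j=2}^d(1-\pi^{-j})$. The product of these proportions over all the primes $\pi$ is positive. We use the Chinese remainder theorem for the primes up to $y$, and the sieve, applied to two maximal minors, for the other primes. With $y$ fixed and large, this shows that for all large $\lambda$ at least $c_1\lambda^{d(d-1)}$ integer matrices $Q'\in\lambda\Omega$ have coprime maximal minors, where $c_1>0$.

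For such a $Q'$, the entries of $\bn(Q')$ generate a numerical semigroup, and the rows of $Q'$ span its relation lattice $L'$. Distinct matrices give distinct lattices, hence distinct vectors $\bn(Q')$. If one generator were redundant, $L'$ would contain a vector with negative part $\be_i$. The norm of this vector would be bounded independently of $\lambda$, because the ratios of the generators are bounded. But the non-zero vectors of $L'$ have norm at least $c_2\lambda$, with $c_2>0$. So the embedding dimension is $d$ for large $\lambda$.

Finally, the generators are at most $c_3\lambda^{d-1}$, and each semigroup is obtained at most $d!$ times. It suffices to take $\lambda=\lfloor(X/c_3)^{1/(d-1)}\rfloor$.
\end{proof}

Next we show that a loss which lasts long enough survives rescaling and perturbation of the lattice.

\begin{prop}\label{spread}
Let $d\geq3$ and $\rho\geq1$. Assume that the semigroup of some graded lattice $L\subset\ZZ^d$ satisfies \eqref{window}, with $k\geq d$ and $l\geq k+2$. Then a positive proportion of the numerical semigroups $S'$ of embedding dimension $d$ satisfy $H_{S'}(k')>\rho H_{S'}(l')$ for some $k'<l'$.
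\end{prop}
\begin{proof}
We first reduce to the case where $L$ has rank $d-1$. Let $\bn$ be a vector of positive integers orthogonal to $L$. Choose integer vectors that complete a basis of $L$ to a rational basis of $\bn^\perp$, and add large multiples of them to $L$. All the new vectors are far from the span of $L$. On the other hand, the difference between a vector in $\NN^d$ of length at most $l$ and any other vector in $\NN^d$ having the same scalar product with $\bn$ is bounded. So the Hilbert function does not change up to $l$.

Let $\Lambda\subset\RR^d$ be a real lattice of rank $d-1$ that is orthogonal to a vector with positive entries. For $\bx\in\RR_{\geq0}^d$, the set $F(\bx)=(\bx+\Lambda)\cap\RR^d_{\geq0}$ is finite. Define
\[
\varphi_\Lambda(t)=\int\frac{d\bx}{\#F(\bx)},
\]
where the integral is taken over the points $\bx\geq0$ such that $|\bx'|\leq t$ for all $\bx'\in F(\bx)$. This function has three properties.

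\vspace{2mm}
(a) $\varphi_{\lambda\Lambda}(\lambda t)=\lambda^d\varphi_\Lambda(t)$ for $\lambda>0$. This is clear.

\vspace{2mm}
(b) For fixed $t$, the value $\varphi_\Lambda(t)$ depends continuously on a basis matrix $Q$ of $\Lambda$. Indeed, only points with $|\bx|\leq t$ contribute. For these points and for $Q'$ near $Q$, the vectors $\bz\in\ZZ^{d-1}$ with $\bx+\bz Q'\geq0$ lie in a fixed finite set. So the integrand, extended by zero, converges as $Q'\to Q$ for all $\bx$ outside finitely many hyperplanes, and dominated convergence applies.

\vspace{2mm}
(c) If $\Lambda\subset\ZZ^d$ has Hilbert function $H$, and $d\leq t<t'$ are integers, then the quotient $(\varphi_\Lambda(t')-\varphi_\Lambda(t))/(t'-t)$ is a convex combination of the values $H(j)$ with $t-d<j<t'$. To see this, write $\bx=\ba+\theta$ with $\ba\in\NN^d$ and $\theta\in[0,1)^d$. Then $F(\bx)=F(\ba)+\theta$, and so
\[
\varphi_\Lambda(t')-\varphi_\Lambda(t)=\sum_{j}H(j)\,\vol\{\theta\in[0,1)^d\mid t<j+|\theta|\leq t'\}.
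\]
These volumes add up to $t'-t$, and they vanish unless $t-d<j<t'$.

\vspace{2mm}
By \eqref{window} and (c), the lattice $\Lambda=L$ satisfies
\begin{equation}\label{open}
\varphi_\Lambda(k+1)-\varphi_\Lambda(k)>\rho\big(\varphi_\Lambda(l+1)-\varphi_\Lambda(l)\big).
\end{equation}
By (b), the same inequality holds for all the lattices with a basis matrix in some neighborhood $\Omega$ of a basis matrix of $L$. Let $S'$ be a numerical semigroup whose relation lattice $L'$ has a basis matrix in $\lambda\Omega$, for an integer $\lambda\geq d$. From \eqref{open} for $\Lambda=L'/\lambda$ and from (a) we get
\[
\varphi_{L'}(\lambda k+\lambda)-\varphi_{L'}(\lambda k)>\rho\big(\varphi_{L'}(\lambda l+\lambda)-\varphi_{L'}(\lambda l)\big).
\]
By (c), there are $k'<\lambda(k+1)$ and $l'>\lambda l-d$ with $H_{S'}(k')>\rho H_{S'}(l')$. We have $k'<l'$ because $l\geq k+2$ and $\lambda\geq d$. Lemma~\ref{counting} completes the proof.
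\end{proof}

\begin{thm}\label{density}
Let $d\geq6$ and $1\leq\rho<\rho_d$. A positive proportion of the numerical semigroups $S$ of embedding dimension $d$ satisfy $H_S(k)>\rho H_S(l)$ for some $k<l$. In particular, a positive proportion of them have a decreasing Hilbert function.
\end{thm}
\begin{proof}
Combine Propositions~\ref{windows} and~\ref{spread}.
\end{proof}

\begin{cor}\label{sharp}
Let $C_d$ be the supremum of $H_S(k)/H_S(l)$, taken over all $k\leq l$ and all the numerical semigroups $S$ of embedding dimension $d$. Then $\rho_d\leq C_d\leq d^2(4d)^{d-1}$ for $d\geq6$, and
\[
\log C_d\sim d\log d\qquad(d\to\infty).
\]
\end{cor}
\begin{proof}
The bounds are Theorems~\ref{density} and~\ref{global}. The choice $p=\lfloor d/\log d\rfloor$ gives $\log\rho_d\geq d\log d-d\log\log d-O(d)$.
\end{proof}

We finish by showing that good behavior has positive density as well. Following \cite{JZ}, a numerical semigroup of multiplicity $n_1$ is \emph{homogeneous} if, for each $s$ in the Ap\'ery set $\{s\in S\mid s-n_1\notin S\}$, all the factorizations of $s$ have the same length. It is \emph{of homogeneous type} if its ring and its tangent cone have the same Betti numbers. The argument below is the usual one for lattices of Laplacian type, compare \cite{MS}.

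\begin{prop}\label{homog}
Let $d\geq3$. A positive proportion of the numerical semigroups of embedding dimension $d$ are homogeneous and have a Cohen-Macaulay tangent cone. These semigroups are of homogeneous type, and their Hilbert functions are non-decreasing.
\end{prop}
\begin{proof}
Consider the matrices with rows $\bl_2,\dots,\bl_d\in\RR^d$ such that $|\bl_i|>0$, all the coordinates of $\bl_i$ except the $i$-th are positive, and $\bl_2+\dots+\bl_d$ is negative in the coordinates $2,\dots,d$. These conditions are open and invariant under positive scaling. They hold for the rows $\bl_i=(2,1,\dots,1)-d\,\be_i$, which are independent and orthogonal to $(1,2,\dots,2)$. By Lemma~\ref{counting}, a positive proportion of the semigroups have a relation lattice with such a basis, and have $n_1$ as their multiplicity. Let $S$ be one of them.

Let $\bl=\sum z_i\bl_i$, with integers $z_i$ and $z=\max z_i>0$. Set $I=\{i\mid z_i=z\}$ and $\bl_I=\sum_{i\in I}\bl_i$. Then $|\bl_I|>0$, and $\bl_I$ is positive in the coordinates outside $I$, including the first one. In the coordinates belonging to $I$ we have $\bl\leq\bl_I$, since
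\[
\bl-\bl_I=(z-1)\sum_{i=2}^d\bl_i+\sum_{i\notin I}(z_i-z+1)\bl_i.
\]
Consequently, if $\ba\in\NN^d$ and $\ba+\bl$ is non-negative in the coordinates $2,\dots,d$, then $\ba+\bl_I$ is a factorization of $s(\ba)$ which involves $n_1$ and is longer than $\ba$.

If an element has two factorizations, this applies to their difference, taken with the appropriate sign. So the elements of the Ap\'ery set have a unique factorization, and $S$ is homogeneous. It also applies to any vector $\bl$ of the lattice with $|\bl|>0$. So if $\ba$ is a longest factorization of $s$, then $\ba+c\be_1$ is a longest factorization of $s+cn_1$, for every $c\geq0$. This means that the initial form of $t^{n_1}$ is a non-zero-divisor on $G(S)$, which is therefore Cohen-Macaulay. Finally, by \cite[Theorem 3.17]{JZ}, a homogeneous numerical semigroup with Cohen-Macaulay tangent cone is of homogeneous type.
\end{proof}

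\begin{rem}
We have $C_d=1$ for $d\leq3$ by \cite{E}, and $C_d\geq9/8$ for $d\geq6$. We do not know whether $C_4$ and $C_5$ are equal to $1$. For $d\geq6$, the supremum of the exponents that can be used in Theorem~\ref{local} lies between $d^{-d}$ and $1/(d-4)$, by Theorem~\ref{locallower}.
\end{rem}

\end{document}
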